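\documentclass[aps,pre,onecolumn]{revtex4-2}
\usepackage{amsmath,amssymb}
\newcommand{\Prob}{\operatorname{Prob}}
\begin{document}
\title{Far tails of the scalar gradient distribution at finite P\'eclet number}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We find the tails of the probability density function (PDF) ${\cal P}(\omega)$ of the gradient of a pumped passive scalar in a smooth white-in-time flow, without sending the P\'eclet number $Pe$ to infinity. In one dimension we obtain the exact logarithmic asymptotics uniformly in $Pe$. The known law $\ln{\cal P}\propto-|\omega|^{2/3}$ is only intermediate. When the dissipation exceeds $Pe^6$ times the pumping rate, it gives way to $\ln{\cal P}\propto-|\omega|^{4/5}$. The exponent $4/5$ holds in every dimension for any nonzero compressibility. In an incompressible flow the far tail is exponential for $d\ge3$, while $\ln{\cal P}\propto-|\omega|/(\ln|\omega|)^{1/4}$ for generic pumping in $d=2$. Both incompressible laws are obtained with their coefficients.
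\end{abstract}
\maketitle

A very steep front in a randomly stirred scalar needs two accidents. The flow must leave a layer of fluid undisturbed while the pumping builds up a large contrast across it, and must then compress that layer unusually fast. The steeper the front, the longer the wait. However weak the diffusion is, it eventually erases the contrast during the wait itself. One should therefore expect the limits of large gradient and large P\'eclet number not to commute.

The existing theory deals with the regime where the P\'eclet number is the larger parameter. Let $\epsilon=\kappa\omega^2/P$ be the dissipation in units of the pumping rate. The law $\ln{\cal P}\propto-\epsilon^{1/3}$ was found by time separation in one dimension \cite{CKV}, in two \cite{CFK} and in any dimension \cite{GK}; see also \cite{BFo,FGV}. Balkovsky and Falkovich \cite{BF} derived it in one dimension, without the coefficient, from an instanton that realizes the picture above. They assume that the order of the moment satisfies $n\ll Pe^2$, and state the result for $1\ll\epsilon\ll Pe^3$. In \cite{CFK,GK} the derivation is guaranteed only for $\epsilon\lesssim\ln Pe$, and larger values are left open. Rigorous tails are known for a different problem, free decay in a random shear \cite{BM}. We know of no result for the pumped problem as $\epsilon\to\infty$ at fixed $Pe$.

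Here we first solve the one-dimensional problem for all $\epsilon\gg1$ and all $Pe\ge1$; the answer is (\ref{main})--(\ref{far1}). We then show that in any dimension the $\epsilon^{1/3}$ law ends at $\epsilon\sim Pe^6$, and find the laws (\ref{comp}), (\ref{far3}) and (\ref{far2}) that replace it. Neither time separation nor a saddle-point approximation of the path integral is used.

Consider the smooth Kraichnan model \cite{Kr,FGV},
\begin{equation}
\partial_t\theta+v\cdot\nabla\theta=\kappa\Delta\theta+\phi,\qquad
\langle\phi(x,t)\phi(x',t')\rangle=\chi(x-x')\delta(t-t').
\end{equation}
The pumping is Gaussian. Its correlation $\chi$ is an isotropic Schwartz function of scale $L$, with $\chi(0)=P$ and Fourier transform $\hat\chi\ge0$. For $d=1$ we take the generic case $\hat\chi(0)>0$. The velocity is independent of $\phi$ and linear in $x$. Its gradient is a Gaussian white noise with covariance
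\[
\Sigma_{ijkl}\propto(d+1-2\wp)\delta_{ik}\delta_{jl}+(\wp d-1)(\delta_{ij}\delta_{kl}+\delta_{il}\delta_{jk}),
\qquad \Sigma_{1111}=2D,
\]
where $0\le\wp\le1$ is the degree of compressibility. For $d=1$ we have just $\Sigma=2D$ and $\wp=1$, which is the model of \cite{CKV,BF}. As in \cite{BF}, we use units $D=L=P=1$, so that $\kappa=1/(4Pe^2)$, and we take $Pe\ge1$. The letters $c,C$ denote positive constants, independent of $\kappa$ except where $\kappa$ is said to be fixed. We write $\|\xi\|_n=\langle|\xi|^n\rangle^{1/n}$, and $\simeq$ means that the ratio tends to one.

Our starting point is the standard Lagrangian solution \cite{CKV,CFK,GK,FGV}. Let $W_t$ be the deformation matrix of the flow over a time $t$ into the past. It obeys the It\^o equation $dW=dS\,W$, $W_0=1$, where $S$ is a matrix Brownian motion with covariance $\Sigma$. Let $e$ be the first basis vector, and put
\[
r_t=W_te,\qquad A_t=\int_0^tW_s^{-1}W_s^{-T}ds,\qquad Z_t=W_tA_tW_t^T .
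\]
A harmonic injected a time $t$ ago with wave vector $k$ now has wave vector $W_t^Tk$, and its amplitude has dropped by $\exp(-\kappa k\cdot Z_tk)$. For a given flow, the steady gradient $\omega=e\cdot\nabla\theta$ is therefore Gaussian, with zero mean and variance
\begin{equation}
Q=\int_0^\infty dt\int\frac{d^dk}{(2\pi)^d}\,\hat\chi(k)\,(k\cdot r_t)^2e^{-2\kappa k\cdot Z_tk}.
\label{Q}
\end{equation}
In particular, $\langle\epsilon^n\rangle=(2n-1)!!\,\langle(\kappa Q)^n\rangle$. By It\^o's formula,
\begin{equation}
X_t=\ln|r_t|=\sqrt2B_t+\lambda t,\qquad\lambda=\frac{d-4\wp}{1+2\wp},
\end{equation}
with $B$ a standard Brownian motion. We also use $R_t=e^{-X_t}$ and $F(x)=\Prob(\epsilon>x)$.

\medskip
We begin with one dimension, where $\lambda=-1$. The aim is to turn (\ref{Q}) into a problem about a Brownian particle in a fixed potential. The two tools, Lamperti's change of time and time inversion, are familiar from the theory of exponential functionals \cite{MY}.

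We have $dR=R(-\sqrt2\,dB+2\,dt)$ and $dA=R^2dt$. In the time $A$, which is the variable $\tau$ of \cite{BF}, the process $R$ thus has generator $\partial_R^2+(2/R)\partial_R$. Hence $R=|{\bf n}+{\bf B}_A|$ in law, where ${\bf n}$ is a unit vector and ${\bf B}$ is a three-dimensional Brownian motion with generator $\Delta$. Put $s=1/A$. By time inversion, ${\bf Y}_s=s({\bf n}+{\bf B}_{1/s})$ is a Brownian motion with drift ${\bf n}$ that starts at the origin. Since $Z=s/Y_s^2$ and $r^2dt=Z^2|ds|$, we obtain the identity in law
\begin{equation}
\kappa Q=\frac1\kappa\int_0^\infty V\!\left(\frac{Y_s}{\sqrt{\kappa s}}\right)ds,\qquad
V(y)=\frac1y\int\frac{dp}{2\pi}\,p^2\hat\chi(py)e^{-2p^2}.
\label{Y}
\end{equation}
The potential $V$ is positive and satisfies $V\le Cy^{-4}$. It has a Coulomb singularity:
\[
V\simeq\frac\gamma y\quad(y\to0),\qquad\gamma=\frac{\hat\chi(0)}{8\sqrt{2\pi}}.
\]
For example, $\chi=e^{-x^2/2}$ gives $V=y^{-1}(y^2+4)^{-3/2}$.

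The answer will be expressed through the function
\begin{equation}
\Lambda(E)=\sup_f\frac{\int Vf^2\,d^3y}{\int(|\nabla f|^2+Ef^2)\,d^3y}.
\label{Lam}
\end{equation}
For $E>0$, its reciprocal is the coupling $\mu$ at which $-\Delta-\mu V$ has ground-state energy $-E$. Hardy's inequality gives $\Lambda(0)<\infty$. By (\ref{Lam}), $\Lambda$ is continuous and nonincreasing on $[0,\infty)$, and $E\Lambda(E)$ is nondecreasing. For the pure Coulomb potential $\gamma/y$, the hydrogen ground state gives the supremum $\gamma/(2\sqrt E)$. Since $|V-\gamma/y|\le\delta/y+C_\delta$ for every $\delta>0$,
\begin{equation}
\Lambda(E)\simeq\frac{\gamma}{2\sqrt E},\qquad E\to\infty .
\label{hyd}
\end{equation}

To calculate the moments, put ${\bf u}={\bf Y}_s/\sqrt s$ and split (\ref{Y}) into the parts $q_{\rm in}$ and $q_{\rm out}$ that come from $u\le1$ and $u>1$. The outer integrand is at most $C\kappa\min(1,u^{-4})$. Moreover $Y_s\ge s/2$, except with probability $Ce^{-cs}$. Minkowski's inequality then gives
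\begin{equation}
\|q_{\rm out}\|_n\le C\kappa\int_0^\infty\left[\min(1,s^{-2})+e^{-cs/n}\right]ds\le C\kappa n .
\label{out}
\end{equation}
This will turn out to be negligible.

The inner integrand is $g({\bf u})=\kappa^{-1}V(u/\sqrt\kappa)\,1_{u\le1}$. Following Kac \cite{Kac}, write $q_{\rm in}^n$ as $n!$ times an integral over $s_1<\dots<s_n$. Remove the drift by inserting the Girsanov factor $\exp({\bf n}\cdot{\bf Y}_{s_n}/2-s_n/4)$. In the time $\ln s$, the process ${\bf u}$ is then a stationary Ornstein--Uhlenbeck process. Its density is $\psi^2$, and conjugation by $\psi$ turns its generator into $-H$, where
\[
\psi=(4\pi)^{-3/4}e^{-u^2/8},\qquad H=-\Delta+\frac{u^2}{16}-\frac34 .
\]
In the variables $\zeta_m=\ln(s_{m+1}/s_m)$ the measure is $s_n^{n-1}ds_n\prod_{m<n}e^{-m\zeta_m}d\zeta_m$. Each $\zeta_m$ integral produces a resolvent, so that
\begin{equation}
\langle q_{\rm in}^n\rangle=4^nn!\,(n-1)!\;\big(\psi\sqrt g,\;K_1\cdots K_{n-1}\,\psi\sqrt g\,M_n\big),\qquad
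K_m=\sqrt g\,(H+m)^{-1}\sqrt g .
\label{exact}
\end{equation}
Here the scalar product is that of $L^2(\mathbb R^3)$, and
\[
M_n({\bf u})=\frac1{(n-1)!}\int_0^\infty\xi^{n-1}e^{-\xi+\sqrt\xi\,{\bf n}\cdot{\bf u}}\,d\xi .
\]
As a check, $n=1$ gives $\langle\epsilon\rangle\simeq\sqrt{\kappa/2}\int|k|\hat\chi\,dk/2\pi$ for $\kappa\to0$, in agreement with the exact pair correlation function, Eq.~(7) of \cite{CKV}.

For $u\le1$, the inequality $2\sqrt\xi\le\sqrt n+\xi/\sqrt n$ shows that $|\ln M_n|\le C\sqrt n$. All the kernels in (\ref{exact}) are nonnegative. We may therefore drop $M_n$ at the price of a factor $e^{O(\sqrt n)}$. Call the remaining scalar product ${\cal M}_n$. We claim that, uniformly in $\kappa$,
\begin{equation}
{\cal M}_n=\sqrt\kappa\,\exp\left[\int_0^n\ln\Lambda(\kappa m)\,dm+o(n)\right].
\label{prod}
\end{equation}
For the upper bound, $H\ge-\Delta-1$ and the scaling ${\bf u}=\sqrt\kappa\,{\bf y}$ give $\|K_m\|\le\Lambda(\kappa(m-1))$. Also $\int\psi^2g\le C\sqrt\kappa$. The sum of $\ln\Lambda$ differs from the integral by $O(\ln n)$, because $\Lambda$ is monotone and $\Lambda(\kappa n)\ge cn^{-1/2}$.

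For the lower bound it suffices, by passing to subsequences, to treat sequences $\kappa=\kappa_n$ with $n\kappa\to E\in[0,\infty]$. Choose
\[
(\ell,\alpha,V_*,E_*)=
\begin{cases}
(\sqrt\kappa,\;1,\;V,\;E),&E<\infty,\\
(n^{-1/2},\;(n\kappa)^{-1/2},\;\gamma/y,\;1),&E=\infty,
\end{cases}
\]
and rescale unitarily to ${\bf y}={\bf u}/\ell$. In both cases $\ell\to0$, and $\ell^2g/\alpha\to V_*$ locally uniformly away from the origin.

The potential in $H$ is negative in the ball $u<3$. Fix $\beta\in(0,1]$. For all $m\le\beta n$, the kernel of $(H+m)^{-1}$ is thus at least the Dirichlet Green function of $-\Delta+\beta n$ in that ball. Let $\alpha T_\beta^{(n)}$ be the positive operator obtained from $K_m$ by this replacement. In the variable ${\bf y}$ the ball expands to the whole space. So the kernel of $T_\beta^{(n)}$ converges pointwise to that of
\[
T_\beta=\sqrt{V_*}\,(-\Delta+\beta E_*)^{-1}\sqrt{V_*},\qquad
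\|T_\beta\|=\lim\Lambda(\beta n\kappa)/\alpha .
\]
For large $n$ it is also bounded below by a positive constant when both arguments lie in a compact set that avoids the origin.

Divide the indices $m$ into $N$ consecutive blocks of length $n/N+O(1)$, and use $\beta=j/N$ in the $j$th block. Choose bounded nonnegative unit vectors $f_j$, compactly supported away from the origin, with $(f_j,T_{j/N}f_j)\ge(1-\delta)\|T_{j/N}\|$. At each junction of blocks, bound one kernel below by $cf_j({\bf y})f_{j+1}({\bf y}')$. Bound the two end vectors below by $c\sqrt{\alpha\ell}\,f_1$ and $c\sqrt{\alpha\ell}\,f_N$. Here $c$ depends on $N$ and $\delta$ but not on $n$. Within a block, use Jensen's inequality $(f,T^pf)\ge(f,Tf)^p$ and Fatou's lemma. Since $n^{-1/2}\le\alpha\le1$ and $\alpha\ell=\alpha^2\sqrt\kappa$, we get
\[
{\cal M}_n\ge\sqrt\kappa\,e^{-o(n)}\prod_{j=1}^N\left[(1-2\delta)\Lambda(\kappa nj/N)\right]^{n/N}.
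\]
For $m$ in the $j$th block, monotonicity of $E\Lambda(E)$ gives $\Lambda(\kappa nj/N)\ge\Lambda(\kappa m)\,mN/(nj)$. The resulting loss in the exponent is $n\int_0^1\ln(\lceil Nt\rceil/Nt)\,dt$, and this integral vanishes as $N\to\infty$. Letting $N\to\infty$ and $\delta\to0$ proves (\ref{prod}).

Equations (\ref{exact}) and (\ref{prod}) imply $\|q_{\rm in}\|_n\ge c\kappa n^{3/2}$ for large $n$. By (\ref{out}), the outer part changes $\|\kappa Q\|_n$ only by a factor $1+o(1)$. Stirling's formula now gives, uniformly in $Pe\ge1$,
\begin{equation}
\langle\epsilon^n\rangle=\frac1{Pe}\,e^{\Psi(n)+o(n)},\qquad
\Psi(n)=\int_0^n\ln\left[8m^3\Lambda(\kappa m)\right]dm .
\label{mom}
\end{equation}

We pass from the moments to the tail by the usual tilting argument \cite{DZ}. The two monotonicity properties of $\Lambda$ mean that $2/n\le\Psi''(n)\le3/n$ almost everywhere. Let $\ln x=\Psi'(n)$, and weight the probability measure by $\epsilon^n/\langle\epsilon^n\rangle$. Markov's inequality with the moments of order $n\pm m$ bounds the weighted probability of $|\ln(\epsilon/x)|>\delta$ by $2\exp[Cm^2/n-m\delta+o(n)]$. This tends to zero for $m=\lfloor c\delta n\rfloor$. Hence, for large $n$,
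\[
F(x)\le\langle\epsilon^n\rangle x^{-n},\qquad
F(e^{-2\delta}x)\ge\tfrac12\langle\epsilon^n\rangle(e^\delta x)^{-n}.
\]
The Legendre transform $I(x)=n\ln x-\Psi(n)$ lies between $2n$ and $3n$, and $dI/d\ln x=n$. So the shift by $\delta$ and the rounding of $n$ change $I$ by a relative amount $O(\delta)+o(1)$. Moreover $n\ge cx^{1/3}$, so $n\to\infty$ uniformly in $Pe$. We arrive at the complete one-dimensional tail: as $x\to\infty$, uniformly in $Pe\ge1$,
\begin{equation}
F(x)=\frac1{Pe}\exp\left\{-\frac{1+o(1)}{\kappa}\,J(\kappa^3x)\right\},\qquad
J(\xi)=\int_0^\infty\max\left\{0,\;\ln\frac{\xi}{8E^3\Lambda(E)}\right\}dE .
\label{main}
\end{equation}
The same formula holds for $|\omega|{\cal P}(\omega)$ at $\kappa\omega^2=x$. Indeed, ${\cal P}$ is a mixture of centered Gaussians and so decreases with $|\omega|$, whence $F(x)-F(4x)\le2|\omega|{\cal P}(\omega)\le F((1-\delta)^2x)/\delta$.

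The two ends of $J$ follow from $\Lambda(0)$ and from (\ref{hyd}). At small argument $J\simeq\frac32[\xi/\Lambda(0)]^{1/3}$, so that
\begin{equation}
\ln\left[Pe\,|\omega|{\cal P}(\omega)\right]\simeq-\frac32\left[\frac{\epsilon}{\Lambda(0)}\right]^{1/3},
\qquad1\ll\epsilon\ll Pe^6 .
\label{mid1}
\end{equation}
This is the law of \cite{CKV,BF}, with its coefficient and its full range. At large argument $J\simeq\frac52(\xi/4\gamma)^{2/5}$. With the units restored,
\begin{equation}
\ln{\cal P}(\omega)\simeq-\frac52\left[\frac{8\pi\kappa^3\omega^4}{D\hat\chi(0)^2}\right]^{1/5},
\qquad\epsilon\gg Pe^6 .
\label{far1}
\end{equation}
The far tail depends on the strain amplitude, and it involves the pumping only through $\int\chi\,dx$.

\medskip
We now turn to $d\ge2$, where we need one tool for upper bounds and one for lower bounds. The first is a comparison with a one-dimensional problem. For any vector $p$ we have $p\cdot e=W^{-T}p\cdot r$, so $|W^{-T}p|\ge|p\cdot e|R$. Therefore, as quadratic forms,
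\begin{equation}
A_t\ge a_t\,ee^T,\qquad Z_t\ge a_t\,r_tr_t^T,\qquad a_t=\int_0^tR_s^2\,ds .
\label{cmp}
\end{equation}
Inserting this in (\ref{Q}) and integrating over $k$, we bound the time integrand of $\kappa Q$ by
\begin{equation}
\frac C{a_t}\min(z_t,z_t^{-1/2}),\qquad z_t=\frac{\kappa a_t}{R_t^2}.
\label{int}
\end{equation}
Let $\tau$ be the smaller of $1$ and the first time at which $|r_t|=2$. The reflection principle gives $\Prob(1/\tau>q)\le Ce^{-cq}$. Since $a_t\ge\tau/4$ for $t\ge\tau$, the interval $[0,t_0]$ with $t_0\le1$ contributes at most $Ct_0/\tau$ to $\kappa Q$.

We shall also need the sharper estimate, at fixed $t_0>0$,
\begin{equation}
\Prob(1/a_{t_0}>q)\le e^{-q/4+o(q)} .
\label{a}
\end{equation}
To prove it, write $dR=-\sqrt2R\,dB+(1-\lambda)R\,dt$. On the event in question, both $\min_{t\le t_0}R$ and $\int_0^{t_0}R\,dt$ are $O(q^{-1/2})$. The martingale part of $R$ must then reach $-1+o(1)$ while its quadratic variation $2a_t$ is below $2/q$. The exponential martingale inequality gives (\ref{a}).

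The second tool is the probability that the flow follows a prescribed path. Let $\bar W_t$, $0\le t\le T$, be piecewise smooth, with $\bar W_0=1$, and with unit determinant if $\wp=0$. Its strain and action are
\[
\bar\sigma=\dot{\bar W}\bar W^{-1},\qquad{\cal S}=\frac12\int_0^T\bar\sigma\cdot\Sigma^{-1}\bar\sigma\,dt .
\]
The covariance $\Sigma$ is invertible for $0<\wp<1$, and invertible on traceless matrices for $\wp=0$. For $\wp=1$ we first multiply $W$ on the left by an independent Brownian rotation. This makes the noise nondegenerate and, by isotropy, leaves $Q$ unchanged. With $G=W\bar W^{-1}$ and small $\eta>0$, we have
\begin{equation}
\Prob\big(\|G_t-1\|\le\eta\text{ for }t\le T\big)\ge\exp\left[-(1+C\eta){\cal S}-C_\eta(1+T)\right].
\label{tube}
\end{equation}
Indeed, give $S$ the drift $G\bar\sigma G^{-1}$ until $G$ leaves this tube. Under the new measure $G$ obeys the original equation for $W$ up to that time. By the support theorem \cite{SV} and the Markov property, it stays in the tube with probability at least $e^{-C_\eta(1+T)}$. The action of the drift is at most $(1+C\eta){\cal S}$, so the Girsanov density has $L^{1+\eta}$ norm at most $e^{\eta(1+C\eta){\cal S}}$. H\"older's inequality gives (\ref{tube}).

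Inside the tube $r=G\bar r$ and $Z\le(1-\eta)^{-2}G\bar ZG^T$, where $\bar r$ and $\bar Z$ are built from $\bar W$. Taking $G^Tk$ as the integration variable in (\ref{Q}), we find
\begin{equation}
Q\ge\int_0^Tdt\int\frac{d^dk}{(2\pi)^d}\,\hat\chi_\eta(k)\,(k\cdot\bar r)^2
\exp\left[-\frac{2\kappa\,k\cdot\bar Zk}{(1-\eta)^2}\right].
\label{Qlow}
\end{equation}
Here $\hat\chi_\eta(k)=\min_{\|G-1\|\le\eta}\hat\chi(G^{-T}k)/\det G$ is continuous and increases to $\hat\chi$ as $\eta\to0$. Most of our paths are built from the uniaxial deformation
\[
U(w)={\rm diag}\big(w,w^{-1/(d-1)},\dots,w^{-1/(d-1)}\big).
\]
For $\wp=0$ its strain is $(\dot w/w)\Sigma_{ij11}/2$, so ${\cal S}=\frac14\int(\dot w/w)^2dt$. In particular, $w=1+nt$ keeps $\bar A_{11}\le1/n$ at an action of at most $n/4$, which matches (\ref{a}).

\medskip
These tools locate the end of the $\epsilon^{1/3}$ law. Let $T_j$, possibly infinite, be the time at which $a_t=2^ja_1$. By (\ref{int}),
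\begin{equation}
\kappa Q\le\frac C\tau\Big(1+\sum_{j\ge0}2^{-j}\xi_j\Big),\qquad
\xi_j=\int_{T_j}^{T_{j+1}}\min(z,z^{-1/2})\,dt .
\label{dyad}
\end{equation}
On the $j$th interval put $\rho=R/\sqrt{2^ja_1}$. Then $\int\rho^2dt\le1$ and $\kappa\le z\rho^2\le2\kappa$, so $\xi_j\le\kappa^{-1/2}\int\rho\,dt$.

The generator of $\rho$ is ${\cal G}=(\rho\partial_\rho)^2-\lambda\rho\partial_\rho$. Choose $p\in\{1/2,1\}$ different from $\lambda$. Let $h$ be a smooth function on $(0,\infty)$ with values in $[1/2,4]$, equal to $2-{\rm sign}(p-\lambda)\rho^p$ for $\rho\le1$ and constant for $\rho\ge2$. Then ${\cal G}h\le(C\rho^2-c\rho)h$. Since ${\cal G}$ is scale invariant, $h(\mu\rho)\exp\int(c\mu\rho-C\mu^2\rho^2)dt$ is a supermartingale for every $\mu>0$. Consequently $\langle\exp(c\mu\int\rho\,dt)\rangle\le8e^{C\mu^2}$, and $\|\xi_j\|_n\le C\sqrt{n/\kappa}$.

If $\lambda\ne0$ there is a second bound. We have $\xi_j\le C\int_{T_j}^\infty e^{-|X_t-x_j|}dt$, where the level $x_j$ is known at time $T_j$. From any starting point, the mean occupation density of $X$ is at most $1/|\lambda|$. Ordering the times and using the Markov property gives $\|\xi_j\|_n\le Cn$.

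H\"older's inequality in (\ref{dyad}) now yields $\|\epsilon\|_n\le CPe\,n^{5/2}$ for every $\wp$, and $\|\epsilon\|_n\le Cn^3$ for $\lambda\ne0$. By Markov's inequality,
\begin{equation}
F(x)\le Ce^{-c(x/Pe)^{2/5}}\quad(\text{all }\wp),\qquad
F(x)\le Ce^{-cx^{1/3}}\quad(\wp\ne d/4).
\label{up}
\end{equation}
The first bound already rules out the $\epsilon^{1/3}$ law for $\epsilon\gg Pe^6$.

For the converse, let first $1\le n\le1/\kappa$. Take $\bar W=U(w)$ with $w=\min\{(1+nt)e^t,\sqrt{n/\kappa}\}$. The final value of $w$ is reached within a time $\ln(1/\kappa)$, and we hold it for a further time $n$. During the hold $\bar A_{11}\le2/n$ and $\kappa\bar Z\le2$, so (\ref{Qlow}) gives $\kappa Q\ge cn^2$ for a small fixed $\eta$. Both ${\cal S}$ and $T$ are $O(n+\ln Pe)$. The independent factor $\omega^2/Q$ is the square of a standard Gaussian, and exceeds $n/c$ with probability at least $e^{-Cn}$. Together with (\ref{up}), this gives
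\begin{equation}
e^{-C(x^{1/3}+\ln Pe)}\le F(x)\le Ce^{-cx^{1/3}},\qquad1\le x\le(2Pe)^6,\quad\wp\ne d/4 .
\label{mid}
\end{equation}

Next let $n\ge1/\kappa$ and $\wp>0$, so that volume need not be conserved. Take $\bar W={\rm diag}(w,e^{-t},\dots,e^{-t})$ with $w=1+n\min(t,1)$, and $T=n$. Then ${\cal S}\le Cn$. For $1\le t\le n$ we have $|\bar r|\ge n$ and $\bar Z\le{\rm diag}(8n,1,\dots,1)$. By isotropy, $\hat\chi$ is positive somewhere on the plane $k_1=0$. The integrand of (\ref{Qlow}) is therefore at least $cn^2(\kappa n)^{-3/2}$, and $\kappa Q\ge cn^{3/2}\kappa^{-1/2}$. Including the Gaussian factor as before, we obtain
\begin{equation}
e^{-C(x/Pe)^{2/5}}\le F(x)\le Ce^{-c(x/Pe)^{2/5}},\qquad x\ge(2Pe)^6,\quad\wp>0 .
\label{comp}
\end{equation}
Any compressibility thus produces the gradient exponent $4/5$, whatever the sign of the Lyapunov exponent $\lambda$.

\medskip
Incompressible flows behave differently. From now on $\wp=0$ and $\kappa$ is fixed. The new constraint is that the volume of a diffusing blob can only grow, a fact used for the decay problem in \cite{Son,BFo}. Put $\Omega=\det Z=\det A$ and $b=r\cdot Z^{-1}r=e\cdot A^{-1}e$. Minkowski's determinant inequality, direct differentiation and (\ref{cmp}) give
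\begin{equation}
\Omega\ge t^d,\qquad\dot\Omega=\Omega\,{\rm tr}\,Z^{-1},\qquad\dot b=-|Z^{-1}r|^2,\qquad b\le1/a .
\label{vol}
\end{equation}
After the substitution $k=Z^{-1/2}p$, the time integrand of (\ref{Q}) becomes
\begin{equation}
\frac b{\sqrt\Omega}\int\frac{d^dp}{(2\pi)^d}\,\hat\chi(Z^{-1/2}p)\,(p\cdot\nu)^2e^{-2\kappa p^2},
\label{bO}
\end{equation}
where $\nu$ is the unit vector along $Z^{-1/2}r$.

The coefficient of the tail is set by a deterministic problem of optimal stirring. Define
\begin{equation}
\Gamma=\sup_W\int_0^\infty dt\int\frac{d^dk}{(2\pi)^d}\,\hat\chi(k)\,(k\cdot r)^2
\exp\left[-2(k\cdot r)^2-2k\cdot Zk\right].
\label{Gam}
\end{equation}
The supremum runs over continuous paths $W$ of unit determinant, with any initial value. The number $\Gamma>0$ depends only on $d$ and on the shape of $\chi$. To see when it is finite, apply (\ref{vol}) and (\ref{bO}) with $A+ee^T$ in place of $A$, so that $b\le1$. The integrand is at most $C\min(1,t^{-d/2})$, and $\Gamma<\infty$ for $d\ge3$. If $d=2$ and $\hat\chi(0)=0$, then $\hat\chi\le Ck^2$. The integrand is then also at most $C\Omega^{-3/2}\dot\Omega$, and again $\Gamma<\infty$. We treat these cases first.

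For $t>t_0$, (\ref{cmp}) gives $A_t\ge a_{t_0}ee^T+(A_t-A_{t_0})$. Using $W_{t_0+t/\kappa}\,U(\sqrt{\kappa a_{t_0}})$ as a trial path in (\ref{Gam}), we find for every realization
\[
Q\le\frac{Ct_0}{\tau}+\frac{\Gamma}{\kappa^2a_{t_0}} .
\]
The first term exceeds $\delta q$ with probability at most $Ce^{-c\delta q/t_0}$. Apply (\ref{a}) to the second term, and let $t_0\to0$ and then $\delta\to0$. This gives $\limsup q^{-1}\ln\Prob(Q>q)\le-\kappa^2/4\Gamma$.

Conversely, by the same rescaling there is a path $W^\circ$ on a finite interval such that
\[
\int dt\int\frac{d^dk}{(2\pi)^d}\,\hat\chi(k)\,(k\cdot r^\circ)^2
e^{-2\kappa[(k\cdot r^\circ)^2+k\cdot Z^\circ k]}>(1-\delta)\frac{\Gamma}{\kappa^2}.
\]
By Fatou's lemma we may smooth this path and prepend a very short piece so that $W_0^\circ=1$. Let $\bar W$ follow $U(1+nt)$ until $1+nt=\sqrt n$, and then follow $W^\circ U(\sqrt n)$. Its duration is bounded and ${\cal S}\le n/4+O(1)$. At the junction $\bar Z\le ee^T+n^{-1/2}$, and afterwards $\bar r=\sqrt n\,r^\circ$. For small $\eta$ and large $n$, (\ref{Qlow}) thus gives $Q\ge(1-2\delta)n\Gamma/\kappa^2$. By (\ref{tube}) the upper bound is attained, and $\ln\Prob(Q>q)\simeq-\kappa^2q/4\Gamma$.

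Laplace's method for the Gaussian mixture gives $-\ln{\cal P}\simeq\min_q(\kappa^2q/4\Gamma+\omega^2/2q)$. With the units restored,
\begin{equation}
\ln{\cal P}(\omega)\simeq-\frac{\kappa|\omega|}{L\sqrt{2\Gamma DP}},\qquad|\omega|\to\infty,
\label{far3}
\end{equation}
for $d\ge3$, and also for $d=2$ if $\hat\chi(0)=0$.

\medskip
There remains the plane incompressible flow with $\hat\chi(0)>0$. Let $z_+\ge z_-$ be the eigenvalues of $Z$. The integrand (\ref{bO}) never exceeds $Cb/\sqrt\Omega$. As $z_-\to\infty$ it is asymptotic to $\Gamma_2b/\sqrt\Omega$, where
\[
\Gamma_2=\hat\chi(0)\int\frac{d^2p}{(2\pi)^2}\,p_1^2e^{-2\kappa p^2}=\frac{\hat\chi(0)}{32\pi\kappa^2}.
\]
Choose $M$ so that it is at most $(1+\delta)\Gamma_2b/\sqrt\Omega$ for $z_-\ge M$. By (\ref{vol}), $1/z_-\le\dot\Omega/\Omega$ and $1/z_+\le-\dot b/b$.

To bound $\Prob(Q>q)$, we sort the times $t\ge1$, for which $\Omega\ge1$ and $b\le b_1\le1/a_1$, into four groups. The times with $z_-<M$ contribute at most $CMb_1\int\Omega^{-3/2}d\Omega\le CMb_1$ to $Q$. For the times with $z_-\ge M$ and $\Omega\le q^2$, the Cauchy--Schwarz inequality gives
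\begin{equation}
\int\frac{b\,dt}{\sqrt{z_+z_-}}\le\left(-\int b\,db\right)^{1/2}\left(\int d\ln\Omega\right)^{1/2}\le b_1\sqrt{\ln q}.
\label{CS}
\end{equation}
The times $t\le q$ with $\Omega>q^2$ contribute at most $Cb_1$.

The last group consists of times $t>q$. Let $e_\perp$ be a unit vector normal to $e$. In two dimensions $|W^{-T}e_\perp|=|r|$, and $A_t\ge A_1$ implies
\[
\Omega_t\ge\Omega_1\frac{e_\perp\cdot A_te_\perp}{e_\perp\cdot A_1e_\perp}
\ge\frac{\int_0^te^{2X_s}ds}{\int_0^1e^{2X_s}ds}.
\]
Here $\lambda=2$. Outside an event of probability $Ce^{-cq}$, we have $X_s\ge s$ for all $s\ge q-1$ and $X_s\le q/2$ for $s\le1$. Then $\Omega_t\ge e^{t-2}$ for $t>q$, and this group too contributes at most $Cb_1$. Outside the exceptional event, therefore,
\[
Q\le\frac C\tau+\frac{(1+\delta)\Gamma_2\sqrt{\ln q}+C_\delta}{a_1}.
\]
By (\ref{a}), this proves the upper bound in
\begin{equation}
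\ln\Prob(Q>q)\simeq-\frac{q}{4\Gamma_2\sqrt{\ln q}} .
\label{Q2}
\end{equation}

For the lower bound we construct a path that saturates (\ref{CS}). Put $l=2\ln n$. Let $\alpha_2$ run from $1$ to $e^{(1-\delta)l}$, and define
\[
\alpha_1=\left(1-\frac{\ln\alpha_2}{l}\right)^{-1/2},\qquad
w^4=\frac{2l\alpha_2}{\alpha_1^3},\qquad dt=\frac{d\alpha_2}{w^2}.
\]
Then $\dot\alpha_1=w^{-2}$ and $\dot\alpha_2=w^2$. Let $\bar W$ follow $U(1+nt)$ until $1+nt=\sqrt n\,(2l)^{1/4}$, and then follow $U(\sqrt n\,w)$. The second stage lasts at most $C_\delta n^{1-\delta}$ and has $|\dot w/w|\le C_\delta\sqrt l$. Hence $T=o(n)$ and ${\cal S}\le n/4+o(n)$.

For large $n$, the second stage has $\bar A\le{\rm diag}(\alpha_1/n,n\alpha_2)$, and so $\bar Z\le{\rm diag}(\alpha_1w^2,\alpha_2/w^2)$. Both entries of the last matrix tend to infinity uniformly for $\alpha_2\ge e^{\delta l}$. Keeping only this range in (\ref{Qlow}), we get
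\[
Q\ge[1-C\eta-o(1)]\,\Gamma_2\,n\int\frac{dt}{\alpha_1^{3/2}\alpha_2^{1/2}},\qquad
\int\frac{dt}{\alpha_1^{3/2}\alpha_2^{1/2}}=\int\frac{d\ln\alpha_2}{\sqrt{2l}}=(1-2\delta)\sqrt{\ln n}.
\]
Together with (\ref{tube}), this completes the proof of (\ref{Q2}). In the Gaussian mixture the optimal variance has $\ln q\simeq\ln|\omega|$, so with the units restored
\begin{equation}
\ln{\cal P}(\omega)\simeq-4\kappa\sqrt{\frac{\pi}{D\hat\chi(0)}}\;\frac{|\omega|}{(\ln|\omega|)^{1/4}},
\qquad|\omega|\to\infty .
\label{far2}
\end{equation}

\medskip
The exponents can be understood by extending the physical picture of \cite{BF}. Consider events of probability $e^{-n}$. At this price the flow can finish with a compression at the rate $nD$, which leaves a front of width $\sqrt{\kappa/nD}$. Before that, it can keep a layer at a fixed width for a time $n/D$. The pumping then accumulates a variance proportional to $n$, and a Gaussian fluctuation supplies another factor $n$ in the squared contrast. This gives $\omega^2\propto n^3$. A layer of width $L$, however, survives only for a time $L^2/\kappa$. The scenario therefore ends at $n\sim Pe^2$, that is, at $\epsilon\sim Pe^6$.

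A compressible flow responds by holding a wider layer, of width $\sqrt{\kappa n/D}$. Only a fraction $Pe/\sqrt n$ of the pumping acts on that scale, so $\omega^2\propto n^{5/2}$. In the representation (\ref{Y}), this is the Brownian particle bound by the Coulomb core of $V$. In an incompressible flow, diffusion averages the pumping over a volume that grows at least as $(\kappa t)^{d/2}$, however the fluid is stirred. For $d\ge3$ a longer wait then gains nothing, and $\omega^2\propto n^2$. Two dimensions are marginal, with $\omega^2\propto n^2\sqrt{\ln n}$.

In summary, the exponent $2/3$ does not describe the ultimate tail of the gradient PDF in any dimension. In $d=1$ the whole tail is given by (\ref{main}), which passes from (\ref{mid1}) to (\ref{far1}) at $\epsilon\sim Pe^6$. For $d\ge2$ and $\wp\ne d/4$, the exponent $2/3$ holds throughout $(\ln Pe)^3\lesssim\epsilon\lesssim Pe^6$ by (\ref{mid}). The far tail is (\ref{comp}) for compressible flows, and (\ref{far3}) or (\ref{far2}) for incompressible ones. We have not determined the crossover function for $d\ge2$, nor the coefficient in (\ref{comp}). As in \cite{CKV,CFK,GK,BF}, the velocity was taken to be linear on all scales. For a finite velocity correlation length, we expect the results to apply only while the structures described above remain smaller than that length.

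\end{document}
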